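\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}

\newcommand{\CP}{\mathcal P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CW}{\mathcal W}
\newcommand{\CL}{\mathcal L}
\newcommand{\CH}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{The Phase Diagram of Partially Hyperbolic Horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the equilibrium states of the partially hyperbolic horseshoes of D\'iaz, Horita, Rios and Sambarino for every H\"older potential, and more generally under an optimal condition on the modulus of continuity. The pressure is the larger of two terms: the value of the potential at a saddle $Q$, and a function that is real analytic on the whole H\"older space. Exactly two phases compete. One is the Dirac mass at $Q$. The other has positive entropy and, for H\"older potentials, mixes exponentially. It follows that the phase transition found by Leplaideur, Oliveira and Rios is the only one for the central potential, and that the topological entropy is the sharp bound on the oscillation that guarantees uniqueness. We also compute the set of central Lyapunov exponents and the asymptotics of the entropy spectrum at zero.
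\end{abstract}

\section{Introduction}

On a uniformly hyperbolic basic set there are no phase transitions: a H\"older potential has a single equilibrium state, and the pressure depends analytically on the potential. When uniform hyperbolicity is lost, uniqueness is usually proved under a hypothesis on the potential, such as small oscillation or a pressure gap, while non-uniqueness is shown by examples. A large set of potentials tends to remain between the two.

The horseshoes of D\'iaz, Horita, Rios and Sambarino \cite{DHRS} are among the simplest \emph{partially hyperbolic} sets on which both behaviours occur. They contain a cycle between two saddles $P$ and $Q$ of different indices. Leplaideur, Oliveira and Rios \cite{LOR} proved that every ergodic measure other than $\delta_Q$ has negative central exponent, that every continuous potential has an equilibrium state, and that $t\log|DF|_{E^c}|$ has at least two equilibrium states for some $t=t_0>0$. Phase transitions in related skew products were later studied in \cite{DG,DGR}.

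Uniqueness on these horseshoes has been obtained for several classes of H\"older potentials. Arbieto and Prudente \cite{AP} treated those that depend only on the unstable coordinate. Rios and Siqueira \cite{RiS} and Ramos and Siqueira \cite{RaS} treated those with $\sup\phi-\inf\phi<\htop/2$; see \cite{RaS,ARS} for statistical properties and analyticity in this regime. It is noted in \cite{RiS} that uniqueness for the central potential with $0\le t<t_0$ was left open in \cite{LOR}. The closest work is that of Oliveira, Oliveira and Santana \cite{OOS}, who allow large oscillation under other hypotheses, for instance a gap between the pressure and the Birkhoff averages together with regularity of an induced potential. There is also the general theory of Buzzi, Crovisier and Sarig \cite{BCS1,BCS2}. It gives at most one hyperbolic ergodic equilibrium state in each homoclinic class for a H\"older potential, and could be used to bound the number of such states here. It gives mixing rates and local analyticity when the potential is assumed to be strongly positively recurrent.

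In this paper we assume nothing about the potential except its regularity, and we find the exact regularity that is needed. We show that the pressure equals $\max\{\phi(Q),\CP^*(\phi)\}$, where the second term always comes from exactly one measure, even when that measure is not an equilibrium state. Two facts are responsible. An orbit can stay long near $Q$ only after staying as long near $P$, so a limit of ergodic measures other than $\delta_Q$ never gives more mass to $Q$ than to $P$. Among the measures with this property, those carried by $\{P,Q\}$ are always beaten by orbits that go around the cycle at varying depths. Thus a pressure gap holds for every potential in our class.

Several tools are borrowed. The contraction estimate of Lemma \ref{l.contr} restates estimates from \cite{DHRS,LOR}. Our inducing scheme uses times of Pliss type, and related schemes appear in \cite{Cl,OOS}. The counting argument in Lemma \ref{l.count} and the logarithmic form of our regularity condition are adapted from Pavlov's work on expansive systems with specification \cite{Pa}. The example showing optimality is of Hofbauer's type \cite{Ho}.

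\subsection{The family of horseshoes}

Let $I=[0,1]$, $R_0=I^2\times[0,1/6]$ and $R_1=I^2\times[5/6,1]$. Fix $\lambda_0,\lambda_1,\sigma\in(0,1/3)$, $\beta_0>6$ and $\beta_1\in(3,4)$, and put
\[
F(x,y,z)=\begin{cases}
(\lambda_0x,\ f_0(y),\ \beta_0z)&\text{on }R_0,\\
(3/4-\lambda_1x,\ f_1(y),\ \beta_1(z-5/6))&\text{on }R_1,
\end{cases}
\]
where
\[
f_0(y)=\frac{ey}{1+(e-1)y},\qquad f_1(y)=\sigma(1-y).
\]
The map $f_0$ is the time-one map of $y'=y(1-y)$. Let $\Lambda$ be the maximal invariant set in $R_0\cup R_1$, with the distance given by the maximum norm. It contains the fixed points $Q=(0,0,0)$ and $P=(0,1,0)$.

The itinerary $\Pi(X)=(\xi_n)_{n\in\Z}$ is defined by $F^n(X)\in R_{\xi_n}$. The map $\Pi$ sends $\Lambda$ onto the shift $\Sigma_{11}$ in which the word $11$ is forbidden. The future of $\xi$ determines $z$, the past determines $x$, and $y$ may be any point of the interval $\bigcap_n f_{\xi_{-1}}\circ\dots\circ f_{\xi_{-n}}(I)$. In particular, one may replace the future of a point by any admissible one without changing $x$ and $y$.

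The central direction $E^c$ is that of the $y$-axis. We write $\varphi^c=\log|DF|_{E^c}|$ and $\lambda^c_\mu=\int\varphi^c\,d\mu$. Then $\varphi^c(Q)=1$ and $\varphi^c(P)=-1$.

\section{Statement of the main results}

Let $\CM$ be the space of invariant probabilities on $\Lambda$ with the weak$^\star$ topology. Set $\Delta=(\delta_P+\delta_Q)/2$ and
\[
\CM^\circ=\{\mu\in\CM:\mu(\{P,Q\})=0\},\qquad
\CM^*=\{\mu\in\CM:\mu(\{Q\})\le\mu(\{P\})\}.
\]
The elements of $\CM^*$ are the convex combinations of $\delta_P$, $\Delta$ and a measure in $\CM^\circ$.

We begin with a sharp form of the hyperbolicity theorem of \cite{LOR}. For $0<\rho\le1/2$ put
\[
\Gamma(\rho)=-2\rho\,\arsinh\frac{e^{-1/(2\rho)}}{2\sqrt\kappa},
\qquad\text{where }\kappa=\frac{\sigma}{e(1-\sigma)^2},
\]
and let $\chi_*=\min\{-1,\Gamma(1/2)\}$.

\begin{theorem}\label{t.A}
The ergodic measures of $F$ have the following properties.
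\begin{enumerate}
\item If $\mu\in\CM^\circ$ is ergodic and $\rho=\mu(R_1)$, then
\[
2\rho\,\Gamma(1/2)-(1-2\rho)\le\lambda^c_\mu\le\Gamma(\rho).
\]
Equality holds on the right exactly for the periodic orbits with itinerary $(0^{\ell-1}1)^\infty$, $\ell\ge2$.
\item The set of central exponents of ergodic measures is $[\chi_*,0)\cup\{1\}$.
\item The closure of the set of ergodic measures other than $\delta_Q$ is $\CM^*$.
\end{enumerate}
\end{theorem}

For a continuous potential $\phi\colon\Lambda\to\R$ we consider the pressure and a restricted pressure,
\[
\CP(\phi)=\sup_{\mu\in\CM}\Big(h_\mu(F)+\int\phi\,d\mu\Big),\qquad
\CP^*(\phi)=\sup_{\mu\in\CM^*}\Big(h_\mu(F)+\int\phi\,d\mu\Big).
\]
An \emph{equilibrium state} is a measure that attains $\CP(\phi)$. Let $\omega_\phi(r)$ be the supremum of $|\phi(X)-\phi(X')|$ over $|X-X'|\le r$. We call $\phi$ \emph{regular} if $\omega=\omega_\phi$ satisfies
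\begin{equation}\label{e.reg}
\liminf_{n\to\infty}\frac1{\log n}\sum_{k=0}^{n-1}\omega(e^{-k})=0.
\end{equation}
H\"older and Dini potentials are regular, and so are those with $\omega_\phi(r)=o(1/|\log r|)$. The main result is the following.

\begin{theorem}\label{t.B}
Let $\phi$ be regular. Exactly one measure $\mu_\phi\in\CM^*$ attains $\CP^*(\phi)$. It is ergodic and has positive entropy. Moreover $\CP(\phi)=\max\{\phi(Q),\CP^*(\phi)\}$, and the equilibrium states of $\phi$ are:
\begin{enumerate}
\item only $\mu_\phi$, if $\phi(Q)<\CP^*(\phi)$;
\item only $\delta_Q$, if $\phi(Q)>\CP^*(\phi)$;
\item the convex combinations of $\mu_\phi$ and $\delta_Q$, if $\phi(Q)=\CP^*(\phi)$.
\end{enumerate}
Condition \eqref{e.reg} is optimal. If a continuous, nondecreasing, subadditive function $\omega$ with $\omega(0)=0$ fails it, then for each $d\ge1$ some potential with $\omega_\phi=O(\omega)$ has exactly $d$ ergodic equilibrium states, all periodic and different from $\delta_Q$.
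\end{theorem}

For H\"older potentials the restricted pressure has no singularity at all.

\begin{theorem}\label{t.C}
Let $0<\alpha\le1$.
\begin{enumerate}
\item The function $\CP^*$ is real analytic on all of $C^\alpha(\Lambda)$, and its derivative at $\phi$ is $\mu_\phi$.
\item The potentials in $C^\alpha(\Lambda)$ with more than one equilibrium state form a closed real analytic hypersurface. The pressure is real analytic off it and is not differentiable at any point of it.
\item For every $\phi\in C^\alpha(\Lambda)$, the measure $\mu_\phi$ has exponential decay of correlations for observables in $C^\alpha(\Lambda)$.
\end{enumerate}
\end{theorem}

The introduction of \cite{LOR} suggests that small oscillation should force uniqueness. The second item below gives the best constant.

\begin{cor}\label{c.D}
Let $\phi$ be regular.
\begin{enumerate}
\item There is at most one $t\in\R$ for which $t\phi$ has several equilibrium states. Such a $t$ exists if and only if $\phi(Q)\notin\{\int\phi\,d\mu:\mu\in\CM^*\}$.
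\item If $\sup\phi-\inf\phi\le\htop=\log\frac{1+\sqrt5}2$, then $\mu_\phi$ is the only equilibrium state. Uniqueness fails for every larger constant, even for real analytic potentials.
\end{enumerate}
\end{cor}

Finally we return to the central potential. Write $\mu_t=\mu_{t\varphi^c}$ and $p(t)=\CP^*(t\varphi^c)$.

\begin{theorem}\label{t.E}
The function $p$ is real analytic, strictly convex and decreasing on $\R$. Let $t_0>0$ be the solution of $p(t)=t$.
\begin{enumerate}
\item We have $\CP(t\varphi^c)=\max\{t,p(t)\}$. The only equilibrium state is $\mu_t$ for $t<t_0$, and $\delta_Q$ for $t>t_0$. At $t_0$ there are exactly two ergodic ones.
\item For each $\chi\in(\chi_*,0)$, exactly one ergodic measure has maximal entropy among the ergodic measures with exponent $\chi$. It is $\mu_t$, where $p'(t)=\chi$.
\item The entropy $H(\chi)$ of that measure satisfies
\[
H(\chi)\sim\frac{\log\log(1/|\chi|)}{2\log(1/|\chi|)}\qquad\text{as }\chi\to0^-.
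\]
\end{enumerate}
\end{theorem}

\section{Central Lyapunov exponents}

\subsection{The central dynamics}

We use the coordinate $\tau=\log\frac y{1-y}\in[-\infty,+\infty]$. In it $f_0$ becomes $\tau\mapsto\tau+1$, and $f_1$ becomes
\[
g(\tau)=\log\frac{\sigma}{1-\sigma+e^\tau},\qquad
|g'(\tau)|=\frac{e^\tau}{1-\sigma+e^\tau}<1.
\]
The largest value of $g$ is $\tau_*=\log\frac\sigma{1-\sigma}<0$.

The word $B_\ell=0^{\ell-1}1$, $\ell\ge2$, is called the \emph{block} of length $\ell$. Blocks start on the set $\Lambda_1=\{\xi_{-1}=1\}$, where $\tau\le\tau_*$. If $w$ is a concatenation of blocks with $|w|$ symbols in all, then $[w]$ denotes the set of points of $\Lambda_1$ whose forward itinerary begins with $w$. The letter $C$ denotes constants that may change from line to line and never depend on the lengths of the words involved.

\begin{lemma}\label{l.contr}
For each $N\ge2$ there are $C>0$ and $\theta\in(0,1)$ with the following property. Suppose that $X,X'\in\Lambda_1$ share the symbols $\xi_0\dots\xi_{k-1}$, and that these contain $j$ complete blocks of length at most $N$. Then the $y$-coordinates of $F^k(X)$ and $F^k(X')$ differ by at most $C\theta^j$.
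\end{lemma}

\begin{proof}
After the first such block both values of $\tau$ lie in the bounded interval $[g(\tau_*+N),\tau_*]$. From then on their distance never increases, and each further such block multiplies it by at most $\theta=|g'(\tau_*+N)|$. Finally, $y$ is a Lipschitz function of $\tau$.
\end{proof}

The points with itinerary $0^\infty$ form the segment $[Q,P]$, in which only $P$ and $Q$ are recurrent. Hence, for $\mu\in\CM^\circ$, almost every itinerary is a bi-infinite concatenation of blocks. At such points $\tau$ is finite. By recurrence some block occurs infinitely often in the past, so by Lemma \ref{l.contr} the itinerary determines the point. Since entropy is affine, $\Pi$ preserves the entropy of every $\mu\in\CM$. We recover the known facts that $\mu\mapsto h_\mu(F)$ is upper semicontinuous and that $\htop=\log\frac{1+\sqrt5}2$.

The next proposition expresses the balance between the two saddles.

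\begin{proposition}\label{p.closed}
The set $\CM^*$ is compact.
\end{proposition}

\begin{proof}
Put $c=\log(2/\sigma)$, so that $g(\tau)\ge-\max\{\tau,0\}-c$. For $M\ge0$ consider the open set $U_M=\{\tau<-M-c\}$ and the closed set $V_M=\{\tau\ge M\}$. We claim that $\mu\in\CM^*$ if and only if
\begin{equation}\label{e.bal}
\mu(U_M)\le\mu(V_M)\quad\text{for all }M\ge0.
\end{equation}
Each of these inequalities defines a closed subset of $\CM$, so the claim suffices.

Consider two consecutive blocks of an orbit, and let $\bar\tau$ be the coordinate at the last symbol of the first one. If the point $k\ge0$ steps into the second block lies in $U_M$, then $g(\bar\tau)+k<-M-c$, and so $\bar\tau-k>M$. The first block starts with $\tau<0$. Therefore the point $k$ steps before its last symbol belongs to that block and lies in $V_M$. So the second block visits $U_M$ at most as often as the first visits $V_M$. Integrating over $\Lambda_1$ and using Kac's formula gives \eqref{e.bal} on $\CM^\circ$. It also holds for $\delta_P$ and $\Delta$, hence on $\CM^*$.

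Conversely, $\tau$ is finite almost everywhere off $\{P,Q\}$. Letting $M\to\infty$ in \eqref{e.bal} gives $\mu(\{Q\})\le\mu(\{P\})$.
\end{proof}

\subsection{Proof of the bounds in Theorem \ref{t.A}}\label{s.bounds}

Let $\mu\in\CM^\circ$ be ergodic. Write $\E$ for the mean with respect to the normalized restriction of $\mu$ to $\Lambda_1$, which is invariant and ergodic for the first return map. If $\ell$ is the length of the first block, then $\E\ell=1/\rho$. Put $v=e^{\tau_*-\tau}$, and let $v'$ be its value at the next return. Almost everywhere $1<v<\infty$, and the formula for $g$ gives
\begin{equation}\label{e.v}
v'=1+\kappa e^\ell/v.
\end{equation}
Thus $0<\log v'\le\ell+C$. So $\log v$ is integrable, and by \eqref{e.v} so is $\log(v-1)$, with
\begin{equation}\label{e.sum}
\E\log(v-1)+\E\log v=\log\kappa+1/\rho.
\end{equation}
In the coordinate $\tau$ the return map has central derivative of modulus $1-1/v'$. Passing to $y$ changes its logarithm by the coboundary of the integrable function $\log(y(1-y))$. Hence
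\begin{equation}\label{e.exp}
\lambda^c_\mu=\rho\,\E\log(1-1/v).
\end{equation}

Define $u>0$ by $1-1/v=e^{-2u}$. Then $v(v-1)=(2\sinh u)^{-2}$. Since $\log\sinh$ is strictly concave, \eqref{e.sum} gives
\[
\log(2\sinh\E u)\ge\E\log(2\sinh u)=-\tfrac12\log\kappa-\tfrac1{2\rho}.
\]
As $\lambda^c_\mu=-2\rho\,\E u$, this is the upper bound. Equality means that $v$ is constant, which by \eqref{e.v} forces $\ell$ to be constant. Conversely, if $\ell$ is constant then so is $v$, by Lemma \ref{l.contr}.

For the lower bound let $A_\ell=\left(\begin{smallmatrix}1&\kappa e^\ell\\1&0\end{smallmatrix}\right)$, so that $A_\ell\binom v1=v\binom{v'}1$. The leading eigenvalue $v_*$ of $A_2$ is the value of $v$ on the orbit $B_2^\infty$. Since $A_\ell\le e^{\ell-2}A_2$ entrywise, multiplying along a typical orbit gives
\[
\E\log v\le1/\rho-2+\log v_*.
\]
By \eqref{e.sum} and \eqref{e.exp}, $\lambda^c_\mu/\rho=\log\kappa+1/\rho-2\E\log v$. For the orbit $B_2^\infty$ this reads $2\Gamma(1/2)=\log\kappa+2-2\log v_*$. Therefore $\lambda^c_\mu/\rho\ge2\Gamma(1/2)+2-1/\rho$, and item 1 is proved.

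It follows that all exponents of ergodic measures lie in $[\chi_*,0)\cup\{1\}$. The value $\chi_*$ is attained at $P$ or at $B_2^\infty$. By Proposition \ref{p.closed}, the closure in item 3 is contained in $\CM^*$. The reverse inclusions in items 2 and 3 are proved in Section \ref{s.central} and are not used before.

\section{Proofs of Theorems \ref{t.B} and \ref{t.C}}

Until the end of Section \ref{s.uniq} we fix a regular potential $\phi$. We write
\[
p=\CP^*(\phi),\qquad S_n\phi=\sum_{k=0}^{n-1}\phi\circ F^k,\qquad
\Omega(n)=\sum_{k=0}^{n-1}\omega_\phi(e^{-k}).
\]
Interpolated linearly, $\Omega$ is concave and nondecreasing with $\Omega(0)=0$. So $\Omega(Kn)\le K\Omega(n)$ for $K\ge1$. For any $C_0\ge1$ and $\theta\in(0,1)$ there is $C$ such that
\begin{equation}\label{e.omega}
\sum_{k=0}^{n}\omega_\phi\big(C_0\theta^{\min\{k,n-k\}}\big)\le C\,\Omega(n)\qquad(n\ge1).
\end{equation}
Indeed, $\Lambda$ has diameter at most $1$, and each interval $(e^{-j-1},e^{-j}]$, as well as $(1,\infty)$, contains a bounded number of the points $C_0\theta^k$.

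\subsection{Existence: the pressure gap}

Let $\CC$ be a set of finite concatenations of blocks. We call $\CC$ a \emph{code} if every bi-infinite itinerary splits in at most one way into words of $\CC$ and, for some $N$, each word of $\CC$ contains a block of length at most $N$.

By Lemma \ref{l.contr}, each $\w=(w_i)\in\CC^\Z$ then determines exactly one point $\pi(\w)\in\Lambda$, with $w_0$ starting at time $0$. The injection $\pi$ conjugates the shift $T$ to the first return map of $F$ to $\pi(\CC^\Z)$. The return time is $r(\w)=|w_0|$, and the induced potential is $\Phi(\w)=S_{r(\w)}\phi(\pi(\w))$. A $T$-invariant probability $\nu$ with $\int r\,d\nu<\infty$ is induced by a measure $\mu\in\CM^\circ$ carried by the orbits of $\pi(\CC^\Z)$. The formulas of Abramov and Kac give, for $s\in\R$,
\begin{equation}\label{e.abr}
h_\nu(T)+\int(\Phi-sr)\,d\nu=\Big(h_\mu(F)+\int\phi\,d\mu-s\Big)\int r\,d\nu.
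\end{equation}

\begin{proposition}\label{p.gap}
We have $p>p_\infty:=\max\{\phi(P),\ \tfrac12(\phi(P)+\phi(Q))\}$.
\end{proposition}

\begin{proof}
Follow a point of $[B_2B_j]$, $j\ge3$. After $B_2$ the coordinate $\tau$ is bounded independently of $j$. So $k$ steps into $B_j$, for $0\le k<j$, we have $\tau=k+O(1)$, $x\le3^{-k}$ and $z\le3^{k+1-j}$. The point is then within $Ce^{-\min\{k,j-k\}}$ of $P$. If a second $B_j$ follows, it starts at $\tau=g(j+O(1))=-j+O(1)$. Hence $k$ steps into it the point is within $Ce^{-\min\{k,j-k\}}$ of $Q$.

Now take either
\[
\CC=\{B_2B_j:3\le j\le n\},\qquad s=\phi(P),
\]
or
\[
\CC=\{B_2B_jB_j:3\le j\le n\},\qquad s=\tfrac12(\phi(P)+\phi(Q)).
\]
Both sets are codes, since $B_2$ marks the start of each word. In both cases \eqref{e.omega} gives $|\Phi-sr|\le C\Omega(n)$. For the uniform Bernoulli measure on $\CC^\Z$, the left side of \eqref{e.abr} is at least $\log(n-2)-C\Omega(n)$. By \eqref{e.reg} this is positive for some $n$, and so $p>s$.
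\end{proof}

\begin{cor}\label{c.exist}
Some measure in $\CM^*$ attains $p$. Every such measure lies in $\CM^\circ$, and almost all its ergodic components lie in $\CM^\circ$ and attain $p$.
\end{cor}

\begin{proof}
Existence follows from Proposition \ref{p.closed} and upper semicontinuity. Write a maximizer as a convex combination of $\delta_P$, $\Delta$ and a measure in $\CM^\circ$. By Proposition \ref{p.gap} the first two have weight zero. The last assertion follows from the ergodic decomposition of entropy.
\end{proof}

\subsection{A first return map with uniform contraction}

Fix $N\ge3$ and call a block \emph{short} if its length is at most $N$. Give $B_\ell$ the \emph{score} $N-\ell$ if it is short, and $-\ell$ otherwise. For a concatenation of $k\ge1$ blocks, let $s_i$ be the total score of the first $i$. We call it a \emph{letter} if
\[
s_k\ge0\qquad\text{and}\qquad s_i>s_k\quad\text{for }0<i<k.
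\]
Let $\CA=\CA_N$ be the set of letters. It contains every short block. Let $E_N$ be the open and closed set $\bigcup_{\ell\le N}[B_\ell]$.

\begin{lemma}\label{l.code}
The set $\CA$ is a code with the following properties.
\begin{itemize}
\item[(i)] A letter $a$ contains at most $2|a|/N+1$ symbols $1$.
\item[(ii)] There are $C>0$ and $\theta\in(0,1)$ such that, for every concatenation $w$ of letters and all $X,X'\in[w]$,
\[
|F^k(X)-F^k(X')|\le C\theta^{\min\{k,|w|-k\}}\qquad(0\le k\le|w|).
\]
In particular, $S_{|w|}\phi$ oscillates by at most $C\Omega(|w|)$ on $[w]$.
\item[(iii)] If $\mu\in\CM^\circ$ is ergodic and $N\mu(E_N)>1$, then $\mu(\pi(\CA^\Z))>0$. For a given $\mu\in\CM^\circ$, the inequality $N\mu(E_N)>1$ holds for all large $N$.
\end{itemize}
\end{lemma}

\begin{proof}
In a bi-infinite concatenation of blocks let $(s_i)_{i\in\Z}$ be the cumulative scores. Call $i$ a \emph{cut} if $s_j\ge s_i$ for all $j>i$. In a concatenation of letters the cuts are exactly the junctions between letters, so the splitting is unique. Each letter starts with a short block. Thus $\CA$ is a code.

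The score of a word is $N$ times its number of short blocks, minus its length. For a letter, $s_k\le s_1<N$, so it has at most $|a|/N+1$ short blocks. It has at most $|a|/N$ other blocks. This proves (i).

In (ii), all initial scores of $w$ are nonnegative. So the first $k$ symbols meet at least $k/N$ short blocks, and contain all but at most one of them completely. Lemma \ref{l.contr} now controls the $y$-coordinates. The $x$-coordinates differ by at most $3^{-k}$, and the $z$-coordinates by at most $3^{k-|w|}$. The bound on the oscillation follows from \eqref{e.omega}.

In (iii), the mean score of a block is $(N\mu(E_N)-1)/\mu(\Lambda_1)>0$. So almost surely $s_i\to\pm\infty$ as $i\to\pm\infty$. Any index minimizing $s_i$ over a half-line $[i_0,\infty)$ is a cut, and hence the cuts are unbounded in both directions. If $i<i'$ are consecutive cuts, then $s_j>s_{i'}$ for $i<j<i'$, since otherwise a minimizer over these $j$ would be a cut. The word between them is therefore a letter, and almost every orbit meets $\pi(\CA^\Z)$. Finally, $\mu(E_N)\to\mu(\Lambda_1)>0$.
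\end{proof}

\subsection{Uniqueness}\label{s.uniq}

For $w\in\CA^m$, viewed as a concatenation, define
\[
q(w)=\inf_{[w]}\exp\big(S_{|w|}\phi-p|w|\big).
\]
For a set of words $\CW$ let $q(\CW)=\sum_{w\in\CW}q(w)$. Then
\begin{equation}\label{e.q}
q(ww')\ge q(w)q(w'),\qquad q(\CA^m)\le1\quad(m\ge1).
\end{equation}
The first inequality is immediate. For the second, take a finite nonempty set $\CW\subset\CA^m$ and concatenate its words independently with probabilities $q(w)/q(\CW)$. Let $\nu$ be the average of the resulting $T^m$-invariant measure under $T^0,\dots,T^{m-1}$. With $s=p$, the left side of \eqref{e.abr} is at least $\frac1m\log q(\CW)$, while the right side is nonpositive.

For a measure $\nu$ on $\CA^\Z$ and $w\in\CA^m$, we write $\nu(w)$ for the measure of the cylinder $\{w_0\dots w_{m-1}=w\}$.

\begin{lemma}\label{l.count}
Let $\CA$ be any countable alphabet, and let $q$ be a positive function on words satisfying \eqref{e.q}. There is at most one ergodic probability $\nu$ on $\CA^\Z$ such that, for some $C$,
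\begin{equation}\label{e.KL}
\sum_{w\in\CA^m}\nu(w)\log\frac{\nu(w)}{q(w)}\le C\Omega(m)\qquad(m\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\nu$ satisfies \eqref{e.KL}, that $\CW\subset\CA^m$, and that $b=\nu(\CW)\ge1/2$. The log-sum inequality on $\CW$ and on its complement gives
\[
C\Omega(m)\ge b\log\frac b{q(\CW)}+(1-b)\log(1-b)\ge-\log2-\tfrac12\log q(\CW).
\]
Hence
\begin{equation}\label{e.low}
q(\CW)\ge\tfrac14e^{-2C\Omega(m)}.
\end{equation}

Let $\nu_1\ne\nu_2$ be two such ergodic measures. Choose a word $u$ and a number $\gamma$ with $\nu_1(u)>\gamma>\nu_2(u)$. Call a word of $k$ letters \emph{rich} if $u$ occurs in it more than $\gamma k$ times. Given $K$, let $\CW_1(m)$ be the set of words in $\CA^m$ all of whose suffixes with at least $K$ letters are rich. Let $\CW_2(m)$ be the set of words in $\CA^m$ with no rich prefix of at least $K$ letters. By the ergodic theorem for $T^{-1}$ and for $T$, we can fix $K$ so that $\nu_1(\CW_1(m))\ge1/2$ and $\nu_2(\CW_2(m))\ge1/2$ for all $m$.

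The sets of concatenations $\CW_1(iK)\,\CW_2((n-i)K)$, $0<i<n$, are pairwise disjoint in $\CA^{nK}$. Indeed, if a word belonged to those with indices $i<j$, its subword from position $iK$ to position $jK-1$ would be both rich and not rich. By \eqref{e.q} and \eqref{e.low},
\[
1\ge q(\CA^{nK})\ge\frac{n-1}{16}\,e^{-4CK\Omega(n)}\qquad\text{for all }n.
\]
This contradicts \eqref{e.reg}.
\end{proof}

Let $\mu\in\CM^\circ$ be ergodic and attain $p$. For every large $N$, Lemma \ref{l.code}(iii) shows that it induces an ergodic probability $\nu$ on $\CA^\Z$ with $\int r\,d\nu<\infty$. By \eqref{e.abr}, $\int(\Phi-pr)\,d\nu=-h_\nu(T)$. Lemma \ref{l.code}(ii) and the concavity of $\Omega$ give
\begin{equation}\label{e.cross}
\begin{split}
-\sum_{w\in\CA^m}\nu(w)\log q(w)&\le mh_\nu(T)+C\Omega\Big(m\int r\,d\nu\Big)\\
&\le mh_\nu(T)+C'\Omega(m).
\end{split}
\end{equation}
The partition into letters has finite entropy, because $r$ is integrable and there are at most $2^n$ letters of length $n$. Since it generates, $-\sum_{\CA^m}\nu(w)\log\nu(w)\ge mh_\nu(T)$. So $\nu$ satisfies \eqref{e.KL}.

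Any two ergodic maximizers can be induced with the same $N$, and by Lemma \ref{l.count} they coincide. With Corollary \ref{c.exist}, this shows that the maximizer $\mu_\phi$ is unique and ergodic.

Suppose that its entropy is zero. On the alphabet $\CA\times\CA$ the weight $q(w)q(w')$ satisfies \eqref{e.q}. The images of $\nu$ under $\w\mapsto(\w,\w)$ and $\w\mapsto(\w,T\w)$ are ergodic, and both satisfy \eqref{e.KL}, by \eqref{e.cross} with $h_\nu(T)=0$. So they are equal, and $\nu$ is the Dirac mass at a constant sequence $a^\infty$. Then \eqref{e.cross} says that $q(a^m)\ge e^{-C'\Omega(m)}$. For a letter $b\ne a$, the distinct words $a^iba^{n-i}$, $0<i<n$, have total weight at least $(n-1)q(b)e^{-2C'\Omega(n)}$. This exceeds $1$ for some $n$, contradicting \eqref{e.q}. Hence $h_{\mu_\phi}(F)>0$.

Every invariant measure is a convex combination of $\delta_Q$ and a measure in $\CM^*$, and $\mu\mapsto h_\mu(F)+\int\phi\,d\mu$ is affine. The formula for $\CP(\phi)$ and the three cases of Theorem \ref{t.B} follow.

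We record two consequences of uniqueness, compactness and upper semicontinuity. If continuous potentials $\phi_k$ converge uniformly to a regular $\phi$, then their maximizers in $\CM^*$ converge to $\mu_\phi$. Hence, for every continuous $\psi$,
\begin{equation}\label{e.der}
\frac d{dt}\Big|_{t=0}\CP^*(\phi+t\psi)=\int\psi\,d\mu_\phi.
\end{equation}

\subsection{Optimality of the regularity condition}

Let $\omega$ be as in the last part of Theorem \ref{t.B}, and put $b_k=\omega(\beta_0^{-k})$ and $b_\infty=0$. Since $\omega$ is monotone and fails \eqref{e.reg}, there is $c>0$ with $\sum_{k<n}b_k\ge c\log(n+1)$ for all $n\ge1$.

Let $O$ be the union of the periodic orbits $B_\ell^\infty$, $2\le\ell\le d+1$. Call a binary word \emph{legal} if it occurs in one of their itineraries. Fix $m$ so large that a legal word of length $m-1$ begins the itinerary of only one point of $O$. A word of length at least $m$ is then legal as soon as all its subwords of length $m$ are. Let $E$ be the set of points for which $\xi_0\dots\xi_{m-1}$ is not legal. For $A>0$ define
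\[
n(X)=\inf\{k\ge0:F^k(X)\in E\},\qquad\phi(X)=-A\,b_{n(X)}.
\]
Suppose that $n(X)\ne n(X')$, and let $k\ge0$ be the first time at which the forward itineraries differ. Then $n(X),n(X')>k-m$ and $|X-X'|\ge\frac23\beta_0^{-k}$. So $|\phi(X)-\phi(X')|\le A\,\omega(\beta_0^{m-k})$, and subadditivity gives $\omega_\phi=O(\omega)$.

The ergodic measures with $\mu(E)=0$ are the $d$ periodic measures on $O$, and for them $h_\mu(F)+\int\phi\,d\mu=0$. If $\mu$ is ergodic and $\mu(E)>0$, we induce on $E$. A return word of length $n$ consists of one symbol followed by a legal word, so there are at most $2\#O$ of them. The sum of $\phi$ along it is $-A\sum_{k<n}b_k$. Since $\Pi$ preserves entropy, Abramov's formula and Jensen's inequality give
\[
h_\mu(F)+\int\phi\,d\mu\le\mu(E)\log\Big(2\#O\sum_{n\ge1}(n+1)^{-cA}\Big).
\]
This is negative for large $A$. The proof of Theorem \ref{t.B} is complete.

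\subsection{Analyticity and mixing: proof of Theorem \ref{t.C}}

We use two standard results. Let $\CA$ be countable and $0<\vartheta<1$. Call $\Psi$ on $\CA^\N$ \emph{$\vartheta$-Lipschitz} if $|\Psi(\w)-\Psi(\w')|\le C\vartheta^m$ whenever $\w$ and $\w'$ share their first $m\ge1$ letters. The bounded functions of this kind form a Banach algebra $\CH_\vartheta$.

\begin{itemize}
\item[(R)] (\cite[Chapter 2]{MU}; see also \cite{Sa}.) Let $\Psi$ be real and $\vartheta$-Lipschitz, with $\sum_a\sup_{w_0=a}(1+|\Psi|)e^\Psi<\infty$. Consider the operator $\CL u(\w)=\sum_ae^{\Psi(a\w)}u(a\w)$ on $\CH_\vartheta$. Its spectral radius $\lambda$ is a simple eigenvalue, and the rest of its spectrum lies in a smaller disc. The number $\log\lambda$ is the maximum of $h_\nu(T)+\int\Psi\,d\nu$ over invariant probabilities with $\Psi\in L^1(\nu)$. The maximizer is unique, and is equivalent to a probability $m_\Psi$ with $\CL^*m_\Psi=\lambda m_\Psi$.

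\item[(Y)] (\cite{Yo}.) In this setting, let $r$ be a positive integer function of the first letter, whose values have greatest common divisor $1$. Suppose that $m_\Psi(r>n)$ decays exponentially. Let $G$ be the tower map on $\{(\w,j):0\le j<r(\w)\}$, with the invariant probability built from the maximizer. Then there are $C$ and $\gamma<1$ such that
\[
|\mathrm{Cov}(u,v\circ G^n)|\le C\gamma^n\|u\|_\vartheta\|v\|_\infty.
\]
Here $\|u\|_\vartheta$ is the supremum of the $\CH_\vartheta$-norms of $u$ on the levels.
\end{itemize}

Fix $\phi_0\in C^\alpha(\Lambda)$ and let $p=\CP^*(\phi_0)$. The pressure gap gives an exponential tail.

\begin{lemma}\label{l.tail}
There is $\eps>0$ such that, for all large $N$,
\[
\sum_{a\in\CA_N}\sup_{[a]}\exp\big(S_{|a|}\phi_0-(p-\eps)|a|\big)<\infty.
\]
\end{lemma}

\begin{proof}
Let $4\eps=p-p_\infty>0$, with $p_\infty$ as in Proposition \ref{p.gap}. The measures in $\CM^*$ with $\mu(R_1)=0$ are convex combinations of $\delta_P$ and $\Delta$. By compactness there is $\eta>0$ such that $\int\phi_0\,d\mu\le p_\infty+\eps$ whenever $\mu\in\CM^*$ and $\mu(R_1)\le\eta$. Decrease $\eta$ so that at most $e^{\eps n}$ binary words of length $n$ have at most $\eta n$ symbols $1$.

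Take $N\ge3/\eta$. By Lemma \ref{l.code}(i), a letter $a$ of length $n\ge N$ has at most $\eta n$ symbols $1$. The measure on the periodic orbit $a^\infty$ lies in $\CM^\circ$, and $\Omega$ is bounded for $\phi_0$. So Lemma \ref{l.code}(ii) gives $S_n\phi_0\le n(p_\infty+\eps)+C$ on $[a]$. The letters of length $n$ therefore contribute at most $Ce^{-\eps n}$.
\end{proof}

Fix such an $N$ with $N\mu_{\phi_0}(E_N)>1$. Let $\phi\in C^\alpha(\Lambda)$, possibly complex valued. If $w_i=w_i'$ for $|i|\le m$, where $m\ge0$, then Lemma \ref{l.code}(ii) applied to $w_{-m}\dots w_m$ gives
\[
|\Phi(\w)-\Phi(\w')|\le C\|\phi\|_\alpha\theta^{\alpha m}.
\]
We remove the dependence on the past by Sinai's method \cite[Lemma 1.6]{Bo}. Let $\w^*$ be $\w$ with all letters of negative index replaced by $B_2$, and set
\[
U(\w)=\sum_{i\ge0}\big(\Phi(T^i\w)-\Phi(T^i\w^*)\big),\qquad
\Phi^+_\phi=\Phi-U+U\circ T.
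\]
Then $|U|\le C\|\phi\|_\alpha$, and
\[
\Phi^+_\phi(\w)=\Phi(\w^*)+\sum_{i\ge0}\big(\Phi(T^{i+1}\w^*)-\Phi(T^i(T\w)^*)\big)
\]
depends only on $(w_i)_{i\ge0}$. For two sequences sharing $m$ letters, split this series at $i=m/2$. One finds that $\Phi^+_\phi$ is $\vartheta$-Lipschitz with constant $C\|\phi\|_\alpha$, where $\vartheta=\theta^{\alpha/2}$. Also $\Phi^+_\phi$ is linear in $\phi$, and $|\Phi^+_\phi|\le C\|\phi\|_\alpha r$.

Let $\CL_{\phi,s}$ be the operator associated with $\Psi=\Phi^+_\phi-sr$. Its term indexed by $a$ is an entire function of $(\phi,s)$, with norm at most
\[
C\sup_{[a]}\exp\big(S_{|a|}\phi_0-p|a|\big)\cdot\exp\big(|a|(C\|\phi-\phi_0\|_\alpha+|s-p|)\big).
\]
By Lemma \ref{l.tail}, the sum converges uniformly on a complex neighbourhood of $(\phi_0,p)$, so $\CL_{\phi,s}$ is holomorphic there. For real parameters near $(\phi_0,p)$, the same lemma shows that (R) applies and that $-Cr\le\Psi\le C-\eps r/2$. In particular, $\Psi$ is integrable exactly when $r$ is. By perturbation theory for an isolated simple eigenvalue, the leading eigenvalue $\lambda(\phi,s)$ is real analytic near $(\phi_0,p)$. The variational formula in (R) gives $\partial_s\log\lambda\le-2$, because $r\ge2$.

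For real $\phi$ near $\phi_0$, the number $\CP^*(\phi)$ is near $p$. Also $N\mu_\phi(E_N)>1$, by continuity of $\mu_\phi$. With $s=\CP^*(\phi)$, the quantity \eqref{e.abr} is nonpositive for every $\nu$ with $\int r\,d\nu<\infty$, and it vanishes for the measure induced by $\mu_\phi$. Therefore
\[
\lambda(\phi,\CP^*(\phi))=1.
\]
Since $\CP^*$ is continuous, the analytic implicit function theorem shows that it is real analytic near $\phi_0$. Together with \eqref{e.der}, this proves item 1.

By Theorem \ref{t.B}, non-uniqueness occurs exactly on the zero set of $\phi\mapsto\CP^*(\phi)-\phi(Q)$. The derivative $\mu_\phi-\delta_Q$ of this function never vanishes. So the zero set is an analytic hypersurface, along which the two branches of $\CP$ have different derivatives. This proves item 2.

For item 3, note that the measure induced by $\mu_{\phi_0}$ projects to the maximizer in (R) for $\Psi=\Phi^+_{\phi_0}-pr$. We have $m_\Psi(w_0=a)\le\sup_{w_0=a}e^\Psi$, so the tail of $r$ is exponential. Both $B_2$ and $B_3$ are letters. Thus (Y) applies.

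Given $u\in C^\alpha(\Lambda)$ and $k\ge0$, define $u_k(\w,j)=u(F^{j+k}\pi(\w^*))$ on the one-sided tower. Lemma \ref{l.code}(ii) gives
\[
|u_k(\w,j)-u(F^{j+k}\pi(\w))|\le C\|u\|_\alpha\vartheta^k,\qquad
\|u_k\|_\vartheta\le C\|u\|_\alpha\vartheta^{-k}.
\]
The map $(\w,j)\mapsto F^j\pi(\w)$ sends the invariant measure of the two-sided tower to $\mu_{\phi_0}$. Approximating $u\circ F^k$ and $v\circ F^k$ by $u_k$ and $v_k$, we obtain
\[
|\mathrm{Cov}_{\mu_{\phi_0}}(u,v\circ F^n)|\le C\|u\|_\alpha\|v\|_\alpha\big(\vartheta^k+\vartheta^{-k}\gamma^n\big).
\]
Taking $k=\lfloor cn\rfloor$ with $c>0$ small gives exponential decay. \qed

\section{Phase transitions}

\subsection{Proof of Corollary \ref{c.D}}

Let $D(t)=\CP^*(t\phi)-t\phi(Q)$. Its zeros are the parameters with several equilibrium states. It is convex and differentiable, and $D(0)=\htop>0$. At a zero, \eqref{e.der} and Theorem \ref{t.B} give
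\[
tD'(t)=-h_{\mu_{t\phi}}(F)<0.
\]
Two zeros $t_1<t_2$ would satisfy $D'(t_1)\le0\le D'(t_2)$, and hence $t_1>0>t_2$. So there is at most one zero, and $D$ changes sign there.

If $D(t)<0$ for some $t$, then $t\int\phi\,d\mu<t\phi(Q)$ for all $\mu\in\CM^*$. Conversely, suppose that $\phi(Q)$ lies at distance $c>0$ from the compact interval $\{\int\phi\,d\mu:\mu\in\CM^*\}$. Then $D(t)\le\htop-c|t|$ on one half-line, so $D$ has a zero. This proves item 1.

For item 2, let $\mu_0$ be the measure of maximal entropy. It projects to the Parry measure, so it charges every set $[B_2B_jB_j]$. The proof of Proposition \ref{p.gap} then shows that $Q$ is in its support. If $\sup\phi-\inf\phi\le\htop$, then
\[
\CP^*(\phi)\ge\htop+\int\phi\,d\mu_0\ge\htop+\inf\phi\ge\phi(Q).
\]
Equality in the middle forces $\phi(Q)=\inf\phi$, and then the last inequality is strict. So $\CP^*(\phi)>\phi(Q)$.

Now let $A>\htop$ and $\phi_k=Ae^{-k(x+y+z)}$. These functions decrease to $A\mathbf 1_{\{Q\}}$. By compactness and upper semicontinuity,
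\[
\lim_{k\to\infty}\CP^*(\phi_k)=\max_{\mu\in\CM^*}\big(h_\mu(F)+A\mu(\{Q\})\big).
\]
On $\CM^*$ we have $h_\mu(F)\le(1-2\mu(\{Q\}))\htop$. So the limit is at most $\max\{\htop,A/2\}$, which is less than $A=\phi_k(Q)$. For large $k$ there is therefore $t\in(0,1)$ such that $t\phi_k$ has two ergodic equilibrium states. Its oscillation is less than $A$. \qed

\subsection{The central potential: proof of Theorem \ref{t.E} and end of the proof of Theorem \ref{t.A}}\label{s.central}

The potential $\varphi^c$ is Lipschitz on $\Lambda$, so $p(t)=\CP^*(t\varphi^c)$ is analytic and $p'(t)=\lambda^c_{\mu_t}$. By Section \ref{s.bounds}, and since $\lambda^c_\Delta=0$, the exponents of the measures in $\CM^*$ fill $[\chi_*,0]$. The convex function $p$ therefore has asymptotic slopes $\chi_*$ and $0$. Being analytic and not affine, it is strictly convex, and $p'$ maps $\R$ bijectively onto $(\chi_*,0)$. As each $\mu_t$ is ergodic, this completes item 2 of Theorem \ref{t.A}.

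Item 1 of Theorem \ref{t.E} now follows from Theorem \ref{t.B}. Let $\chi=p'(t)$. An ergodic measure $\mu$ with exponent $\chi$ lies in $\CM^*$. So $h_\mu(F)\le p(t)-t\chi$, with equality exactly for $\mu=\mu_t$. This proves item 2, and shows that $H(\chi)=p(t)-t\chi$.

For item 3 put $L=\log(1/|\chi|)$ and $\rho=\mu_t(R_1)$. Theorem \ref{t.A} gives $|\chi|\ge c\rho e^{-1/(2\rho)}$ for some $c>0$. Hence $\rho\le(1+o(1))/(2L)$ as $\chi\to0^-$. The entropy is at most that of the partition $\{R_0,R_1\}$, so
\[
H(\chi)\le\rho\log(e/\rho)\le(1+o(1))\frac{\log L}{2L}.
\]

For the lower bound fix $\delta>0$, let $L$ be large, and put $J=[L,(1+\delta)L]$. By \eqref{e.v}, $\log v'$ is an increasing $1$-Lipschitz function of the real variable $\ell$, with range $(0,\infty)$. So whenever $\log v\in J$, at least $\lfloor\delta L\rfloor$ integers $\ell$ give $\log v'\in J$. Since $\kappa e^\ell=v(v'-1)$, all such integers lie in $[2L-C,\,2(1+\delta)L+C]$.

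Consider the points of $\Lambda_1$ whose future consists of blocks and which have $\log v\in J$ at the start of each of them. Such points exist: start from the past $B_2^\infty$ and append one suitable block. Their forward orbits form a compact forward invariant set that avoids $P$ and $Q$. By the count above, the variational principle and upper semicontinuity, it carries an ergodic $\mu\in\CM^\circ$ with
\[
h_\mu(F)\ge\frac{\log\lfloor\delta L\rfloor}{2(1+\delta)L+C}.
\]
By \eqref{e.exp}, $\lambda^c_\mu\ge\frac12\log(1-e^{-L})\ge-e^{-L}=\chi$. For $\chi$ near $0$ we have $t>0$, and so
\[
h_\mu(F)\le p(t)-t\lambda^c_\mu\le p(t)-t\chi=H(\chi).
\]
Letting $L\to\infty$ and then $\delta\to0$ finishes the proof of Theorem \ref{t.E}.

It remains to prove the density in item 3 of Theorem \ref{t.A}. Take $\mu\in\CM^*$, a Lipschitz map $\psi\colon\Lambda\to\R^k$ and $\eps>0$. The function
\[
s\longmapsto\CP^*(s\cdot\psi)-s\cdot\int\psi\,d\mu+\eps\sqrt{1+\|s\|^2}
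\]
is differentiable on $\R^k$ and is at least $\eps\|s\|$. It therefore has a critical point $s$. There \eqref{e.der} gives
\[
\Big\|\int\psi\,d\mu_{s\cdot\psi}-\int\psi\,d\mu\Big\|\le\eps.
\]
Each $\mu_{s\cdot\psi}$ is ergodic and different from $\delta_Q$, so such measures are dense in $\CM^*$. \qed

\end{document}
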